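\documentclass[10pt]{scrartcl}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\Ombar}{\overline{\Om}}
\newcommand{\W}{W_0^{1,2}(\Om)}
\newcommand{\io}{\int_\Om}
\newcommand{\na}{\nabla}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\title{A short proof of equilibration in a degenerate parabolic equation from replicator dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
{\bf Abstract:} We give a short proof of Lankeit's theorem that unit mass solutions of
\[
 u_t=u\Delta u+u\io|\na u|^2,\qquad u\rvert_{\partial\Om}=0,\qquad u(\cdot,0)=u_0
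\]
converge in $\W$ to the normalized torsion function of the bounded domain $\Om\subset\R^n$. The equation is tested once, and the resulting inequality yields conservation of mass, monotonicity of the Dirichlet integral and convergence. No approximating problems are involved, so that the proof covers all locally positive weak solutions and requires no regularity of $\partial\Om$.\\[0.3cm]
{\bf Math Subject Classification (2020):} 35B40, 35K55, 35K65
\end{abstract}

\section{Introduction}
In the problem
\begin{equation}\label{eq:prob}
 u_t=u\Delta u+u\io|\na u|^2,\qquad u\rvert_{\partial\Om}=0,\qquad u(\cdot,0)=u_0,
\end{equation}
posed in a bounded domain $\Om\subset\R^n$, diffusion vanishes together with the solution, while the source depends on the gradient throughout the domain. The degeneracy is a serious one: even for $u_t=u\Delta u$, weak solutions need not be unique \cite{DL}. It is therefore customary to derive estimates for regularized problems and to prove qualitative results for the limits of their solutions.

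The equation was proposed in \cite{KPY,KPXY} as a replicator model with a continuum of strategies, in which $u(\cdot,t)$ is a probability density. Kavallaris, Lankeit and Winkler \cite{KLW} constructed locally positive weak solutions of \eqref{eq:prob}. They showed that the mass of these solutions tends to zero if $\io u_0<1$, blows up in finite time if $\io u_0>1$, and is conserved if $\io u_0=1$. In the last case, Lankeit \cite[Thm.~1]{L} proved convergence in $\W$ to a multiple of the torsion function. For the different asymptotics in $\Om=\R^n$, see \cite{LW}.

The only proof of this convergence theorem that we know of is the original one. There, monotonicity of $\io|\na u|^2$ is established for regularized problems and transferred to the limit by means of the convergence of their Dirichlet integrals, which in turn rests on barriers and on a weighted gradient estimate near $\partial\Om$. Next, a constrained minimization problem is solved, and $\lim_{t\to\infty}\io|\na u(t)|^2$ is identified by contradiction, using torsion functions of subdomains. A subsequence argument then gives weak, and finally strong, convergence.

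We will replace these steps by one inequality, which follows from the weak formulation and $\ln\xi\le\xi-1$. This leads to the following form of the theorem.

\begin{theorem}\label{thm:main}
Let $\Om\subset\R^n$, $n\ge1$, be a bounded domain, and let $\Phi\in\W$ be the weak solution of $-\Delta\Phi=1$. Suppose that $u_0\in L^2(\Om)$ satisfies $\io u_0=1$ and that $u$ is any locally positive weak solution of \eqref{eq:prob} in the sense of Definition \ref{def:sol}. Then $u(t)\in\W$ for every $t>0$, and
\[
 \lim_{t\to\infty}\left\|u(t)-\frac{\Phi}{\io\Phi}\right\|_{\W}=0.
\]
\end{theorem}

\begin{remark}
In \cite[Thm.~1]{L}, the boundary is smooth, the initial data satisfy $u_0\in\W\cap L^\infty(\Om)$, $\frac1{u_0}\in L^\infty_{loc}(\Om)$ and $0\le u_0\le C\Phi$, and $u$ is one of the locally positive weak solutions obtained by approximation in \cite[Thm.~12]{L}. That result is therefore a special case of Theorem \ref{thm:main}. The case of arbitrary locally positive weak solutions was left aside in \cite[Rem.~2]{L}. We use no property of $u$ beyond Definition \ref{def:sol}; in particular, no bound on $\io|\na u(t)|^2$ that is uniform in time is presupposed.
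\end{remark}

The ingredients have well-known precedents. Test functions of the form $\frac vu$, with $v$ the torsion function of a subdomain, occur in \cite{KLW} and \cite[Lemma 17]{L}. They correspond to the relative entropy, the classical Lyapunov function of replicator dynamics \cite{B,HS}. Entropy estimates that compare the energy with that of an arbitrary competitor, as \eqref{eq:mean} does, are familiar in convex optimization \cite{ABB}. The idea of obtaining monotonicity by taking an earlier state as the competitor comes from the theory of evolution variational inequalities, see \cite[Thm.~3.3]{MS} and, for costs such as the relative entropy, \cite[Sec.~2.2]{AFSS}. Our contribution is to observe that such an inequality holds for every locally positive weak solution of \eqref{eq:prob} and that it suffices for the whole proof. No result from these works will be invoked.

Section \ref{sec:def} contains the solution concept and three standard facts. In Section \ref{sec:ineq} we prove the inequality, which involves a free function $v$. Choosing $v=u(s)$ gives conservation of mass and monotonicity in Section \ref{sec:mon}, and choosing $v$ close to $\Phi/\io\Phi$ gives Theorem \ref{thm:main} in Section \ref{sec:conv}.

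\section{Definitions and standard facts}\label{sec:def}
On $\W$ we use the scalar product $\ip fg=\io\na f\cdot\na g$ and its norm $\|\cdot\|$, which by Poincar\'e's inequality is equivalent to the usual one.

\begin{defn}\label{def:sol}
A nonnegative function $u$ is a \emph{locally positive weak solution} of \eqref{eq:prob} if
\[
 u\in L^\infty_{loc}(\Ombar\times[0,\infty))\cap L^2_{loc}([0,\infty);\W),\qquad
 u_t\in L^2_{loc}(\Ombar\times[0,\infty)),\qquad
 \tfrac1u\in L^\infty_{loc}(\Om\times(0,\infty)),
\]
if $u(0)=u_0$, and if for all $\varphi\in C_0^\infty(\Om\times(0,\infty))$
\begin{equation}\label{eq:weak}
 \int_0^\infty\io u_t\varphi+\int_0^\infty\io\na u\cdot\na(u\varphi)
 =\int_0^\infty\Big(\io u\varphi\Big)\Big(\io|\na u|^2\Big).
\end{equation}
\end{defn}

Up to an integration by parts in time, this is \cite[Def.~10]{L}. From now on we fix such a solution with $\io u_0=1$ and work with the representative $u(x,t)=u_0(x)+\int_0^tu_t(x,\tau)\,d\tau$. It is locally absolutely continuous in $t$ for a.e.\ $x$ and belongs to $C^0([0,\infty);L^2(\Om))$. Hence the local bounds on $u$ and $\frac1u$ hold at every time $t>0$. We abbreviate
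\[
 m(t)=\io u(t),\qquad E(t)=\|u(t)\|^2,
\]
where $E(t)=\infty$ if $u(t)\notin\W$. On $[0,\infty)$, the function $m$ is locally absolutely continuous and $E$ is locally integrable. We will also use the following facts.

\begin{itemize}
\item[(F1)] \emph{$E$ is lower semicontinuous.} Indeed, $u$ is continuous with values in $L^2(\Om)$, and closed balls of $\W$ are closed in $L^2(\Om)$.

\item[(F2)] \emph{Identity \eqref{eq:weak} holds for every bounded $\varphi$ with compact support in $\Om\times(0,\infty)$ and with spatial gradient $\na\varphi\in L^2$.} Indeed, mollifications of $\varphi$ converge boundedly a.e., and their gradients converge in $L^2$. This allows us to pass to the limit, because $u_t$, $|\na u|^2$ and $uE$ belong to $L^1_{loc}$ and $u\na u$ belongs to $L^2_{loc}$.

\item[(F3)] \emph{Every nonnegative $v\in\W$ is the limit in $\W$ of bounded functions $v_k$ with compact support in $\Om$ and $0\le v_k\le v$.} Indeed, if $C_0^\infty(\Om)\ni\psi_k\to v$ in $\W$, we may take $v_k=\min\{v,\psi_k^+\}$, since $z\mapsto z^+$ is continuous on $\W$.
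\end{itemize}

\section{An integral inequality}\label{sec:ineq}
The next lemma is the only place where we test the equation. The times $s$ and $t$ may come in either order, with the usual convention $\int_s^t=-\int_t^s$.

\begin{lemma}\label{lem:key}
Let $s>0$ and $K>0$, and let $v\in\W$ satisfy $0\le v\le Ku(s)$. Then
\begin{equation}\label{eq:key}
 \int_s^t\Big(E(\tau)\io v-\ip{u(\tau)}v\Big)\,d\tau\le Km(t)-\io v\qquad\mbox{for all }t>0.
\end{equation}
\end{lemma}
\begin{proof}
Both sides are continuous with respect to $v\in\W$. By (F3), we may thus assume that $v$ is bounded and has compact support in $\Om$. Let $\chi$ be the characteristic function of the time interval between $s$ and $t$. Local positivity and (F2) permit the choice $\varphi=\chi\frac vu$ in \eqref{eq:weak}. Since $u\varphi=\chi v$, this shows that the left-hand side of \eqref{eq:key} equals
\[
 \int_s^t\io v\,\frac{u_t}u=\io v\ln\frac{u(t)}{u(s)}\le\io v\Big(\frac{u(t)}{u(s)}-1\Big)\le Km(t)-\io v.\qedhere
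\]
\end{proof}

\section{Conservation of mass and monotonicity of the Dirichlet integral}\label{sec:mon}
Both properties come from the choice $v=u(s)$, $K=1$. We begin with the mass (cf.\ \cite{KLW} and \cite[Lemma 13]{L}).

\begin{lemma}\label{lem:mass}
We have $m(t)=1$ for all $t\ge0$.
\end{lemma}
\begin{proof}
Almost every $s>0$ is a point of differentiability of $m$ and a Lebesgue point both of $E$ and of the $\W$-valued function $u$. For such $s$, the function
\[
 t\mapsto m(t)-m(s)-\int_s^t\big(E(\tau)m(s)-\ip{u(\tau)}{u(s)}\big)\,d\tau
\]
is differentiable at $t=s$ and vanishes there. By Lemma \ref{lem:key} it is nonnegative on $(0,\infty)$, so its derivative at $s$ is zero, that is,
\[
 m'(s)=(m(s)-1)E(s).
\]
Consequently, $m(t)-1=(m(0)-1)\exp\big(\int_0^tE\big)=0$.
\end{proof}

Lemma \ref{lem:key} now becomes an estimate for the averages
\[
 A(s,t)=\frac1{t-s}\int_s^tE(\tau)\,d\tau,\qquad 0<s<t.
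\]

\begin{cor}\label{cor:mean}
If $0<s<t$ and $v\in\W$ satisfies $0\le v\le Ku(s)$ and $\io v=1$, then
\begin{equation}\label{eq:mean}
 A(s,t)\le\|v\|^2+\frac{2(K-1)}{t-s}.
\end{equation}
\end{cor}
\begin{proof}
Insert $m(t)=\io v=1$ and $\ip{u(\tau)}v\le\frac12E(\tau)+\frac12\|v\|^2$ into \eqref{eq:key}.
\end{proof}

\begin{lemma}\label{lem:mon}
Whenever $0<s<t$, we have
\[
 E(t)\le A(s,t)\le E(s).
\]
In particular, $u(t)\in\W$ for every $t>0$.
\end{lemma}
\begin{proof}
The second inequality is trivial if $E(s)=\infty$, and otherwise it is \eqref{eq:mean} with $v=u(s)$ and $K=1$. It implies that the locally absolutely continuous function $A(\cdot,t)$ satisfies
\[
 \partial_sA(s,t)=\frac{A(s,t)-E(s)}{t-s}\le0\qquad\mbox{for a.e.\ }s\in(0,t).
\]
Together with (F1), this gives $A(s,t)\ge\lim_{r\nearrow t}A(r,t)\ge\liminf_{\tau\nearrow t}E(\tau)\ge E(t)$ for all $s\in(0,t)$.
\end{proof}

\section{Convergence. Proof of Theorem \ref{thm:main}}\label{sec:conv}
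\begin{proof}[Proof of Theorem \ref{thm:main}]
By definition, $\ip\Phi z=\io z$ for all $z\in\W$. Hence $\io\Phi=\|\Phi\|^2>0$, and $\Phi\ge0$ by the weak maximum principle. Let $w=\Phi/\io\Phi$. By Lemma \ref{lem:mass}, $u(t)-w$ has integral zero and is therefore orthogonal to $w$, so that
\begin{equation}\label{eq:pyth}
 \|u(t)-w\|^2=E(t)-\|w\|^2\qquad\mbox{for all }t>0.
\end{equation}
Let $v\in\W$ be nonnegative, bounded and compactly supported in $\Om$, with $\io v=1$. Local positivity provides $K>0$ such that $v\le Ku(1)$. From \eqref{eq:pyth}, Lemma \ref{lem:mon} and Corollary \ref{cor:mean} we obtain
\[
 \|u(t)-w\|^2\le A(1,t)-\|w\|^2\le\|v\|^2-\|w\|^2+\frac{2(K-1)}{t-1}\qquad\mbox{for all }t>1,
\]
and thus
\[
 \limsup_{t\to\infty}\|u(t)-w\|^2\le\|v\|^2-\|w\|^2.
\]
Finally, let $w_k\to w$ be as in (F3). Then $\io w_k\to1$, and for large $k$ we may choose $v=w_k/\io w_k$. As $k\to\infty$, the right-hand side tends to zero.
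\end{proof}

\end{document}
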